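\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,paralist}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\minrk}{\operatorname{minrk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tp}{^{\mathrm T}}
\renewcommand{\epsilon}{\varepsilon}

\title{Inapproximability of Index Coding via planted subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

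\begin{document}
\maketitle

\begin{abstract}
The broadcast rate $\beta$ of an Index Coding instance with $n$ messages can trivially be approximated within a factor of $n$, and the best known efficient algorithms save only a polylogarithmic factor. Blasiak, Kleinberg and Lubetzky asked whether a ratio of $n^{1-\epsilon}$ is attainable. The difficulty in ruling this out is that $\beta$ allows non-linear codes of unbounded block length, which the usual reductions do not control.

We give a negative answer under two average-case assumptions. For every $\epsilon>0$ it is hard to distinguish networks with an independent set of size $n^{1-\epsilon}$ from networks with a binary linear code of length $n^\epsilon$. One assumption is a block version of the hardness of random low-rank matrix completion over $\F_2$. The other concerns a planted subspace and is introduced here. We prove that both hold against low-degree tests. For undirected graphs we obtain hardness within $n^{1/2-\epsilon}$ from matrix completion and the planted clique conjecture, and the same bound applies to the Shannon capacity. Finally, we show unconditionally that the linear programming lower bound on $\beta$ is $O(\log^3 n)$ for almost every graph.
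\end{abstract}

\section{Introduction}

Index Coding asks how short a single broadcast can be when each listener already holds part of the data. The problem originates in work of Birk and Kol~\cite{BK} and Bar-Yossef, Birk, Jayram and Kol~\cite{BBJK}. We use the general formulation of~\cite{AHLSW,BKL}.

A \emph{network} $G$ consists of a set $V$ of $n$ messages and of $m$ receivers. Receiver $j$ wants a message $f(j)$ and knows a set $N(j)\subseteq V\setminus\{f(j)\}$. We write $T(j)=V\setminus(N(j)\cup\{f(j)\})$. When every message has $t$ bits, $\beta_t(G)$ is the least number of broadcast bits from which every receiver can always recover the message it wants. The \emph{broadcast rate} is
\[
\beta(G)=\inf_t \beta_t(G)/t .
\]
An undirected graph is viewed as the network in which each vertex wants its own message and knows those of its neighbors.

Two elementary bounds are used throughout. Call $I\subseteq V$ \emph{independent} if each $v\in I$ is wanted by a receiver that knows nothing in $I$, and let $\alpha(G)$ be the largest size of such a set. An $m\times n$ matrix $B$ over $\F_2$ \emph{fits} $G$ if $B_{j,f(j)}=1$ and $B_{j,u}=0$ for all $j$ and all $u\in T(j)$. Let $\minrk_2(G)$ be the least rank of such a matrix. Then
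\begin{equation}\label{eq:sandwich}
\alpha(G)\le\beta(G)\le\beta_1(G)\le\minrk_2(G).
\end{equation}
Indeed, once the messages outside an independent set are fixed, the broadcast must determine those inside it. For the last inequality, broadcast the inner products of the message vector with a basis of the row space of $B$.

\subsection{History of the problem}

Blasiak, Kleinberg and Lubetzky~\cite{BKL} gave a polynomial-time $O(n\log\log n/\log n)$-approximation of $\beta$ in general networks. They asked whether a ratio of $n^{1-\epsilon}$ is possible for some fixed $\epsilon>0$, even for undirected graphs. Chawin and Haviv~\cite{CH2} later obtained $O(n/\log^2n)$ for graphs and $O(n/\log n)$ for directed graphs.

Hardness of approximation has mostly been studied for restricted codes. Peeters~\cite{Pee} showed that minrank is NP-hard to compute. Langberg and Sprintson~\cite{LaSp} proved constant-factor hardness for linear codes and for codes over a fixed alphabet, under variants of the Unique Games Conjecture. Chawin and Haviv~\cite{CH1} proved that minrank is NP-hard to approximate within any constant. These arguments turn a short code into a coloring, with a loss that grows with the alphabet, so they do not reach $\beta$. There are also undecidability results for related exact questions~\cite{Li,Yas}. We are not aware of an earlier result, under any assumption, that excludes a ratio of $n^\delta$ for $\beta$ with some fixed $\delta>0$.

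\subsection{Hardness of approximating the broadcast rate}

An algorithm is \emph{efficient} if it is randomized and runs in time polynomial in its input length. It approximates $\beta$ within a factor $\lambda$ if with probability at least $2/3$ it outputs a number between $\beta$ and $\lambda\beta$.

We avoid analyzing non-linear codes altogether, by showing that the two ends of~\eqref{eq:sandwich} cannot be told apart. The result is conditional, and we do not prove NP-hardness. It rests on two assumptions, stated precisely in Section~\ref{sec:assumptions}.
\begin{compactitem}
\item The \emph{decoy assumption} says that random codewords of a secret random linear code look uniform once each short block is shuffled with a random decoy. For one-bit blocks this is the \emph{completion assumption}: a random low-rank matrix over $\F_2$ looks uniform once a random half of its entries is erased.
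\item The \emph{planted subspace assumption} says that a few samples, built from known projections of a secret subspace, cannot be detected among polynomially many uniform samples.
\end{compactitem}

\begin{maintheorem}\label{thm:main}
Suppose that the decoy and planted subspace assumptions hold, and fix $0<\epsilon<\frac12$. Then no efficient algorithm distinguishes networks with $\alpha(G)\ge n^{1-\epsilon}$ from networks with $\minrk_2(G)\le n^{\epsilon}$, even when $m$ is polynomial in $n$. Consequently, for no fixed $\epsilon>0$ can $\beta$ be efficiently approximated within a factor of $n^{1-\epsilon}$.
\end{maintheorem}

Under these assumptions, then, the exponent in the algorithm of~\cite{BKL} is optimal. By~\eqref{eq:sandwich} the conclusion also holds for $\beta_1$ and for linear codes.

Assumptions like the first one underlie secret-key private information retrieval~\cite{BIPW,CHR,BHW,CIMR}. The second is new and was formulated for this reduction, so it needs support. We test both against low-degree polynomials, the customary model for planted problems~\cite{Hop}. The definitions are in Section~\ref{sec:lowdeg}.

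\begin{maintheorem}\label{thm:lowdeg}
Unconditionally, the decoy distribution with a code of dimension $r$ fools all tests of degree $cr/\log r$, and the planted subspace distribution on inputs of length $L$ fools all tests of degree $c\log L$. Here $c>0$ depends only on the constants in the definitions.
\end{maintheorem}

This is evidence for the assumptions and not a proof of them.

\subsection{Consequences for graphs}

The networks in Theorem~\ref{thm:main} have many more receivers than messages. For graphs we get a smaller exponent, from more familiar assumptions. The \emph{planted clique conjecture} (see~\cite{Jer,AKS}) states that for every fixed $\epsilon>0$, no efficient algorithm distinguishes $G(n,\frac12)$, with non-vanishing advantage, from the same graph with a clique added on $n^{1/2-\epsilon}$ random vertices.

\begin{maintheorem}\label{thm:graphs}
Suppose that the completion assumption holds, and fix $\epsilon>0$. The following hold for undirected graphs.
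\begin{compactenum}[(i)]
\item If the planted clique conjecture holds, then no parameter lying between $\alpha$ and $\minrk_2$ can be efficiently approximated within $n^{1/2-\epsilon}$. This includes $\beta$, $\beta_1$ and the Shannon capacity.
\item Neither $\minrk_2$ nor the optimal rate of $\F_2$-linear codes of arbitrary block length can be efficiently approximated within $n^{1-\epsilon}$.
\end{compactenum}
\end{maintheorem}

The Shannon capacity $\Theta(G)$ is covered because $\alpha\le\Theta\le\minrk_2$ by Haemers' bound~\cite{Hae}. See Alon and Lubetzky~\cite{AL} for the problem of approximating it. Part~(i) contrasts with the Lov\'asz $\vartheta$-function, which is efficiently computable and lies between $\alpha$ and the clique-cover number. Table~\ref{tab} summarizes the results.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Instances & Parameter & Excluded ratio & Assumptions\\
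\midrule
networks & $\beta$, $\beta_1$ & $n^{1-\epsilon}$ & decoy, planted subspace\\
graphs & $\beta$, $\beta_1$, $\Theta$ & $n^{1/2-\epsilon}$ & completion, planted clique\\
graphs & $\F_2$-linear rate & $n^{1-\epsilon}$ & completion\\
\bottomrule
\end{tabular}
\caption{Conditional inapproximability results for $n$ messages.}\label{tab}
\end{table}

The exponent $\frac12$ for $\beta$ would improve to $1$ if random graphs had $\beta\ge n^{1-o(1)}$ (Corollary~\ref{cor:random}), as is known for $\minrk_2$~\cite{GRW}. The natural tool for such a bound is the linear program of~\cite{BKL}. It combines all Shannon inequalities, and for graphs its value $b_2$ satisfies $\alpha\le b_2\le\beta$. We show that this tool is far too weak.

\begin{maintheorem}\label{thm:lp}
With high probability, $b_2(G(n,\frac12))\le(4+o(1))\log_2^3n$.
\end{maintheorem}

\section{Hardness in general networks}\label{sec:main}

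The proof of Theorem~\ref{thm:main} builds a network from a list of random vectors. Such a list can be imitated in two ways. The first forces the network to have a short linear code, and the second forces it to have a large independent set.

\subsection{The two distinguishing problems}\label{sec:assumptions}

Two sequences of distributions are \emph{indistinguishable} if every efficient algorithm accepts them with probabilities that differ by $o(1)$. This relation is transitive and is preserved by efficient randomized maps. All vectors and matrices are over $\F_2$.

A \emph{word} consists of $q$ \emph{blocks}, indexed by $s\in[q]$. Each block is an ordered pair of vectors called \emph{keys}. All the keys of a word have the same length.

\begin{definition}
The \emph{decoy distribution} $\cD(r,q,b,M)$ produces $M$ words with keys of length $b$. First choose secret uniform $b\times r$ matrices $A_1,\dots,A_q$. For each word $w$ choose a secret uniform $\xi(w)\in\F_2^r$. Block $s$ of $w$ consists of $A_s\xi(w)$ and a fresh uniform vector, in uniformly random order. All these choices are independent.
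\end{definition}

\begin{assumption}[Decoy]\label{as:decoy}
Let $r,q,b,M$ be efficiently computable parameters with $r\to\infty$, with $q,M\le r^{O(1)}$ and with $b=O(\log r)$. Then $\cD(r,q,b,M)$ is indistinguishable from $M$ uniform words.
\end{assumption}

The \emph{completion assumption} is the case $b=1$. There, with probability $\frac12$, a block holds two copies of the bit $A_s\xi(w)$. Otherwise it is $(0,1)$ or $(1,0)$, independently of that bit. So the input is equivalent to a product of uniform $q\times r$ and $r\times M$ matrices in which each entry is erased with probability $\frac12$.

For the second problem fix an integer $K\ge2$, let $\ell\to\infty$, and put
\[
q=2^\ell,\qquad n=q^K,\qquad M=q^{(4K)^{K+3}},\qquad \pi=q^2/M,\qquad D_i=(4K)^{K+1-i}\,\ell\quad(0\le i\le K).
\]
Consider the $q$-ary tree of depth $K$, whose nodes are the strings over $[q]$ of length at most $K$. It has $n$ leaves and fewer than $n$ internal nodes. We write $\nu_i$ for the $i$-th letter of $\nu$ and $\nu_{\le i}$ for its prefix of length $i$. An \emph{input} consists of
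\begin{compactitem}
\item a $D_i\times D_{i-1}$ matrix $R_\nu$ for each node $\nu$ of depth $i$, and
\item a list of $M$ words with keys of length $D_i$ for each node $\mu$ of depth $i-1$,
\end{compactitem}
where $1\le i\le K$. Its length is polynomial in $q$. Block $s$ of a word at $\mu$ is associated with the child $\mu s$. For $\nu$ of depth $i$ let
\[
\Pi_\nu=R_{\nu_{\le i}}R_{\nu_{\le i-1}}\cdots R_{\nu_{\le1}},
\]
which is a $D_i\times D_0$ matrix. Let $\cU$ be the uniform distribution on inputs.

\begin{definition}
In the \emph{planted subspace distribution} $\cP$ the matrices $R_\nu$ are uniform. Choose a secret uniform $D_0\times10\ell$ matrix $W$, and secretly declare each word \emph{planted} with probability $\pi$. The words that are not planted are uniform. In a planted word at $\mu$, each key in block $s$ equals $\Pi_{\mu s}W\theta$, with a fresh uniform $\theta\in\F_2^{10\ell}$ for every key. All these choices are independent.
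\end{definition}

\begin{assumption}[Planted subspace]\label{as:planted}
For every fixed $K\ge2$, the distributions $\cP$ and $\cU$ are indistinguishable.
\end{assumption}

\begin{remark}
Assumption~\ref{as:decoy} is closest to the split form of learning a subspace with noise, due to Chen, Ishai, Mour and Rosen~\cite{CIMR}. Algorithms for random completion over $\F_2$ are studied in~\cite{SFH}. Assumption~\ref{as:planted} is a structured relative of the subspace learning problem of Dodis, Kalai and Lovett~\cite{DKL}. As with planted clique, exhaustive search solves it in quasi-polynomial time $q^{O(\log q)}$, and we know no substantially faster method. The particular exponent in $M$ matters only for Theorem~\ref{thm:lowdeg}. The reduction works with any polynomial.
\end{remark}

\subsection{The network}

Given an input, we construct a network whose messages are the $n$ leaves of the tree. For each leaf $u$ choose an independent uniform $y_{u,K}\in\F_2^{D_K}$, and define
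\[
y_{u,i-1}=R_{u_{\le i}}\tp\, y_{u,i}\qquad(i=K,\dots,1).
\]
Then for every $i$,
\begin{equation}\label{eq:lift}
\Pi_{u_{\le i}}\tp\, y_{u,i}=y_{u,0}.
\end{equation}
A key $x$ of length $D_i$ \emph{sees} the leaf $u$ if $\langle x,y_{u,i}\rangle=1$.

At every internal node, divide the $M$ words by position into $q$ groups of equal size. For a word in group $s$, call block $s$ its \emph{hole}.

There is one receiver for each tuple $(v,w_1,\dots,w_K)$ in which $v$ is a leaf and, for every $i$,
\begin{compactenum}[(a)]
\item $w_i$ is a word at the node $v_{\le i-1}$ whose hole is block $v_i$, and
\item both keys in the hole of $w_i$ see $v$.
\end{compactenum}
This receiver wants $v$. For another leaf $u$, let $i$ be the first index with $u_i\ne v_i$. The receiver knows $u$ if and only if at least one key in block $u_i$ of $w_i$ sees $u$.

There are at most $nM^K=n^{O(1)}$ receivers, so the construction is efficient.

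\begin{remark}
The tree resembles a $K$-fold lexicographic product, which was used to amplify gaps in~\cite{BKL2}. An ordinary product does not improve the exponent of a gap, because the density of the independent set drops by the same factor at every level. Here identity~\eqref{eq:lift} lets one subspace serve all the levels, so the density drops to $q^{-10}$ only once. This is the same kind of saving as in the amortization of free bits~\cite{BGS}. The general plan of playing hidden linear structure against a hidden combinatorial one follows Alekhnovich~\cite{Ale} and Applebaum, Barak and Wigderson~\cite{ABW}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $K>11/\epsilon$ and let $r=\lfloor q^\epsilon\rfloor$. We compare $\cU$ with two other distributions on inputs.

In $\cD^*$ the matrices $R_\nu$ are uniform. Independently for each $1\le i\le K$, the words at all the nodes of depth $i-1$ are drawn together from $\cD(r,q,D_i,q^{i-1}M)$. Denote the secret matrices of that draw by $A_{i,1},\dots,A_{i,q}$.

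The distribution $\cP^*$ is obtained from $\cP$ by replacing both keys in the hole of every word with fresh uniform keys.

\begin{claim}\label{cl:ind}
Under Assumptions~\ref{as:decoy} and~\ref{as:planted}, the distributions $\cD^*$ and $\cP^*$ are indistinguishable.
\end{claim}
\begin{proof}
We have $q^KM\le r^{O(1)}$ and $D_i=O(\log r)$, and decoy distributions can be sampled efficiently. So Assumption~\ref{as:decoy} lets us replace the words of $\cD^*$ by uniform ones, one depth at a time. After $K$ steps we reach $\cU$. Refreshing the holes is an efficient map that takes $\cU$ to $\cU$ and $\cP$ to $\cP^*$. Hence $\cP^*$ is also indistinguishable from $\cU$.
\end{proof}

\begin{claim}\label{cl:rank}
A network built from $\cD^*$ always satisfies $\minrk_2(G)\le r^K\le n^\epsilon$.
\end{claim}
\begin{proof}
For a receiver $j=(v,w_1,\dots,w_K)$ and a leaf $u$ define
\[
B_{j,u}=\prod_{i=1}^K\big\langle A_{i,u_i}\xi(w_i),\,y_{u,i}\big\rangle
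=\Big\langle\bigotimes_{i=1}^K\xi(w_i),\ \bigotimes_{i=1}^K A_{i,u_i}\tp\, y_{u,i}\Big\rangle .
\]
On the right, the first tensor depends only on $j$ and the second only on $u$. Hence $\rank B\le r^K$.

The vector $A_{i,u_i}\xi(w_i)$ is one of the two keys in block $u_i$ of $w_i$. If $u=v$, that block is the hole, and condition~(b) makes every factor equal to $1$. If $u\in T(j)$, let $i$ be the first index with $u_i\neq v_i$. Then neither key in that block sees $u$, so the $i$-th factor is $0$. Thus $B$ fits $G$.
\end{proof}

\begin{claim}\label{cl:indep}
With probability $1-o(1)$, a network built from $\cP^*$ satisfies $\alpha(G)\ge\frac12q^{K-10}\ge n^{1-\epsilon}$.
\end{claim}
\begin{proof}
Let $I=\{u: W\tp y_{u,0}=0\}$. Given $W$ and the matrices $R_\nu$, the event $u\in I$ is a system of $10\ell$ homogeneous linear equations in $y_{u,K}$. These events are therefore independent, and each has probability at least $q^{-10}$. Since $K>10$, Chebyshev's inequality gives $|I|\ge\frac12q^{K-10}$ with probability $1-o(1)$.

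The vector $y_{u,K}$ is uniform, and given $y_{u,i}\ne0$ so is $y_{u,i-1}$. Hence all the vectors $y_{u,i}$ with $i\ge1$ are nonzero, except with probability at most $nK2^{-D_K}=Kn^{-3}$. Condition on the matrices and on such vectors $y_{u,i}$.

Fix a leaf $v$ and an index $i$. There are $M/q$ words satisfying~(a). Each of them, independently, is planted and satisfies~(b) with probability $\pi/4$, because the keys in its hole are fresh. The probability that none does is at most $e^{-\pi M/4q}=e^{-q/4}$. A union bound over the $nK$ pairs $(v,i)$ shows that with probability $1-o(1)$ every leaf $v$ has a receiver $(v,w_1,\dots,w_K)$ all of whose words are planted.

Such a receiver knows nothing in $I$. Indeed, let $u\in I\setminus\{v\}$ and let $i$ be the first index with $u_i\ne v_i$. Block $u_i$ of $w_i$ is not the hole, and it is associated with the node $u_{\le i}$. So each of its keys has the form $\Pi_{u_{\le i}}W\theta$, and by~\eqref{eq:lift},
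\[
\big\langle \Pi_{u_{\le i}}W\theta,\,y_{u,i}\big\rangle=\big\langle\theta,\,W\tp y_{u,0}\big\rangle=0 .
\]
Thus neither key sees $u$, and $I$ is independent. Finally, $\frac12q^{K-10}\ge q^{K-11}\ge n^{1-\epsilon}$.
\end{proof}

Suppose an efficient algorithm separates the two cases in the theorem with success probability $2/3$. By Claims~\ref{cl:rank} and~\ref{cl:indep}, it distinguishes $\cD^*$ from $\cP^*$ with advantage $\frac13-o(1)$, contradicting Claim~\ref{cl:ind}. By~\eqref{eq:sandwich}, an approximation of $\beta$ within $n^{1-3\epsilon}$ would separate the two cases. Since $\epsilon$ is arbitrary, the theorem follows. \qed

\section{Low-degree tests: a proof of Theorem~\ref{thm:lowdeg}}\label{sec:lowdeg}

A \emph{test of degree $d$} is a sum of real functions, each depending on at most $d$ keys. In the planted subspace problem the summands may also depend arbitrarily on all the matrices $R_\nu$. A distribution \emph{fools} such tests if it is within total variation distance $o(1)$ of a distribution $\cP'$ with
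\begin{equation}\label{eq:fool}
\big|\E_{\cP'}\,p-\E_{\cU}\,p\big|\le o(1)\cdot\big(\E_{\cU}\,p^2\big)^{1/2}
\end{equation}
uniformly over all tests $p$ of degree $d$. Here $\cU$ is the corresponding uniform distribution. Passing to $\cP'$ discards rare events, as in the conditional low-degree method of~\cite{BEH,DMW}.

A \emph{character} $\chi$ is given by a nonempty set $S$ of key positions, called its support, and a nonzero vector $z_a$ for each $a\in S$. If $x_a$ denotes the key in position $a$, then $\chi=(-1)^{\sum_{a\in S}\langle z_a,x_a\rangle}$. The characters with $|S|\le d$, together with the constant $1$, form an orthonormal basis for the tests of degree $d$ (with the $R_\nu$ fixed). So by Cauchy--Schwarz, \eqref{eq:fool} follows from
\begin{equation}\label{eq:fourier}
\sum_{\chi:\ 1\le|S|\le d}(\E_{\cP'}\,\chi)^2=o(1).
\end{equation}

\subsection{The decoy distribution}

Here we take $\cP'=\cD(r,q,b,M)$ itself. Condition on the order of the keys in each block. If $S$ contains a decoy then $\chi$ has mean zero. Otherwise
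\[
\chi=(-1)^{\operatorname{tr}(A\tp Z\,\Xi\tp)},
\]
where $A$ is the $qb\times r$ matrix that stacks $A_1,\dots,A_q$, the $r\times M$ matrix $\Xi$ has columns $\xi(w)$, and $Z$ is the nonzero $qb\times M$ matrix formed by the vectors $z_a$. The exponent is a sum of $r$ independent values of the bilinear form $Z$ at uniform arguments. So the mean is $2^{-r\rank Z}\le2^{-r}$.

Let $d=\lfloor r/\log_2(2qM2^b)\rfloor=\Omega(r/\log r)$. There are at most $(2qM2^b)^d\le2^r$ characters with $|S|\le d$. Hence the sum in~\eqref{eq:fourier} is at most $2^{-r}$.

\subsection{The planted subspace distribution}

We take $d=\ell$, which is proportional to the logarithm of the input length. Call the matrices $R_\nu$ \emph{good} if the following holds for each $1\le i\le K$ and each node $\mu$ of depth $i-1$. Whenever $Z_1,\dots,Z_q$ are subspaces of $\F_2^{D_i}$ whose dimensions sum to $\tau\le\ell$,
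\begin{equation}\label{eq:design}
\dim\sum_{s=1}^qR_{\mu s}\tp Z_s\ \ge\ \Big(1-\frac1{2K}\Big)\tau .
\end{equation}
This is a property of subspace-design type~\cite{GX}. The case $\tau=1$ shows that good matrices have injective transposes.

\begin{claim}
The matrices are good with probability $1-o(1)$.
\end{claim}
\begin{proof}
Fix $\mu$ and $\tau\ge1$. There are at most $(q2^{D_i})^\tau$ ways to choose bases for the subspaces $Z_s$. For each choice, the images of the $\tau$ basis vectors are independent and uniform in $\F_2^{D_{i-1}}$. If~\eqref{eq:design} fails, then more than $\tau/2K$ of the images lie in the span of their predecessors. Since $D_{i-1}=4KD_i$, this has probability at most
\[
2^\tau\,2^{-(D_{i-1}-\ell)\tau/2K}\le2^{\tau(1+\ell-2D_i)} .
\]
Since $D_i\ge4K\ell$, the union over bases has probability at most $2^{\tau(1+2\ell-D_i)}\le n^{-2\tau}$. Summing over $\mu$ and $\tau$ gives $O(1/n)$.
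\end{proof}

From now on fix good matrices. Consider a character $\chi$ with $|S|\le\ell$. For $a\in S$, let $\nu(a)$ be the node associated with the block that contains $a$. Let $Z(\chi)$ be the $D_0\times|S|$ matrix with columns $\Pi_{\nu(a)}\tp z_a$. By injectivity, $S$ and $Z(\chi)$ determine $\chi$. We say that $\chi$ has \emph{type} $(j,\rho)$ if $S$ meets exactly $j$ words and $\rank Z(\chi)=\rho$. Note that $1\le j,\rho\le\ell$.

\begin{claim}\label{cl:supports}
The characters that meet $j$ words and have rank at most $\rho$ have at most $(nM)^jq^{8\rho+4Kj}$ distinct supports.
\end{claim}
\begin{proof}
We first show that at most $2\rho+Kj$ distinct nodes occur as $\nu(a)$. Discard those that are proper ancestors of others. Each discarded node lies on the path from the root to a node holding one of the $j$ words, so at most $Kj$ nodes are discarded. Suppose $t$ nodes remain, and keep one vector $z_a$ for each of them.

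Push these vectors towards the root by the maps $R_\nu\tp$, taking at each node the span of the vectors that reach it. No remaining node is an ancestor of another. So induction from the leaves, using~\eqref{eq:design}, shows that the span at a node of depth $i$ has dimension at least $(1-\frac1{2K})^{K-i}$ times the number of remaining nodes in its subtree. At the root this gives $\rho\ge(1-\frac1{2K})^Kt\ge t/2$, as required.

To specify a support, first choose its $j$ words, in at most $(nM)^j$ ways. Then list $2\rho+Kj$ nodes, with repetitions allowed, and for each choose a subset of the at most $2j$ keys associated with it in those words. Each listed node is a child of one of at most $j$ given nodes. So each entry of the list has at most $jq\cdot4^j\le q^4$ possibilities.
\end{proof}

Generate a vector $\theta_a$ for every key position, whether or not its word is planted. Let $\Theta_S$ be the matrix with columns $\theta_a$, $a\in S$. Call $\chi$ \emph{active} if all the words it meets are planted and $Z(\chi)\Theta_S\tp=0$.

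Condition on the set of planted words and on all the $\theta_a$. If $\chi$ meets a word that is not planted, its mean is zero. Otherwise its exponent is
\[
\sum_{a\in S}\langle z_a,\Pi_{\nu(a)}W\theta_a\rangle=\operatorname{tr}\big(W\tp Z(\chi)\Theta_S\tp\big),
\]
and $W$ is still uniform. Thus the conditional mean of $\chi$ is $1$ if $\chi$ is active and $0$ otherwise.

A character of type $(j,\rho)$ is active with probability $\pi^jq^{-10\rho}$. This event depends on $\chi$ only through $S$ and the row space of $Z(\chi)$. Given $S$, there are at most $2^{\ell\rho}=q^\rho$ such row spaces. By Claim~\ref{cl:supports} and the identity $nM\pi=q^{K+2}$, the probability that some character of type $(j,\rho)$ is active is at most
\[
(nM\pi)^j\,q^{8\rho+4Kj}\,q^{\rho}\,q^{-10\rho}=q^{(5K+2)j-\rho}.
\]
This is at most $1/q$ when $\rho\ge7Kj$. Let $\mathcal E$ be the event that no character with $\rho\ge7Kj$ is active. Then $\Pr(\mathcal E)\ge1-\ell^2/q$.

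For good matrices, let $\cP'$ be $\cP$ conditioned on $\mathcal E$. For other matrices, let the words of $\cP'$ be uniform. Then $\cP'$ is within distance $o(1)$ of $\cP$, and its matrices are still uniform. It therefore suffices to prove~\eqref{eq:fourier} uniformly over good matrices, since averaging over the matrices then gives~\eqref{eq:fool}.

The event $\mathcal E$ is determined by the planted set and the $\theta_a$, so $\E_{\cP'}\,\chi=\Pr(\chi\text{ is active}\mid\mathcal E)$. This is zero if $\rho\ge7Kj$, and for large $q$ it is always at most $2\pi^j$. Among the characters that meet $j$ words and have $\rho<7Kj$, there are at most $(nM)^jq^{60Kj}$ supports. For each support there are at most $2^{7Kj(D_0+\ell)}$ matrices $Z(\chi)$, since such a matrix factors through dimension $7Kj$. Using $nM\pi^2=q^{K+4}/M$, we obtain
\[
\sum_\chi(\E_{\cP'}\,\chi)^2\le4\sum_{j\ge1}\bigg(\frac{q^{\,68K+4+7K(4K)^{K+1}}}{M}\bigg)^{j}=O(1/q),
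\]
because $\log_qM=16K^2(4K)^{K+1}$ exceeds the exponent in the numerator. This proves Theorem~\ref{thm:lowdeg}. \qed

\section{Hardness for graphs}\label{sec:graphs}

\subsection{Pseudorandom graphs of small minrank}

\begin{lemma}\label{lem:prg}
Suppose that the completion assumption holds. For every $\delta>0$ there is a distribution $\mathcal G_\delta$ on $n$-vertex graphs that is indistinguishable from $G(n,\frac12)$ and is supported on graphs with $\minrk_2\le n^\delta$.
\end{lemma}
\begin{proof}
Let $r=\lfloor n^{\delta/11}\rfloor$. Take $n^2$ words, each with $n$ blocks of one-bit keys, and allot $n$ of the words to each vertex $v\in[n]$. Let $w_v$ be the first word allotted to $v$ whose block $v$ is $(1,1)$. If some vertex has no such word, output the complete graph. Otherwise join $u$ and $v$ unless block $u$ of $w_v$ and block $v$ of $w_u$ both equal $(0,0)$.

For uniform words the result is within total variation distance $n(3/4)^n$ of $G(n,\frac{15}{16})$. For words from $\cD(r,n,1,n^2)$, either the graph is complete or the matrix $B_{v,u}=A_u\xi(w_v)$ fits it. In both cases its minrank is at most $r$.

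Now intersect the edge sets of $11$ independent copies. The entrywise product of their fitting matrices fits the intersection and has rank at most $r^{11}\le n^\delta$. For uniform words the edge probability becomes $(15/16)^{11}<\frac12$. Finally, add each missing edge independently, with the probability that raises this to $\frac12$. Adding edges does not increase the minrank. Replacing the $11$ lists by uniform ones, one at a time, proves indistinguishability.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:graphs}}

Put $\delta=\epsilon/3$. The distribution $G(n,\frac12)$ is invariant under complementation. So the planted clique conjecture makes it indistinguishable from a distribution on graphs with $\alpha\ge n^{1/2-\delta}$. By Lemma~\ref{lem:prg}, that distribution is also indistinguishable from $\mathcal G_\delta$. A parameter between $\alpha$ and $\minrk_2$ is at least $n^{1/2-\delta}$ on the first and at most $n^\delta$ on the second. An approximation within $n^{1/2-\epsilon}$ would distinguish them, which proves~(i).

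For~(ii) we use the block version of the inequality $\minrk_2(G)\minrk_2(\overline G)\ge n$ (see~\cite{Pee,LuSt,BC}). Suppose $G$ has an $\F_2$-linear code with $t$-bit messages and a $k$-bit broadcast. By linear algebra, each wanted message is a linear function of the broadcast and of the receiver's side information. The parts of these functions that use the broadcast form an $n\times n$ array of $t\times t$ blocks $B_{v,u}$. As a matrix it has rank at most $k$. Its diagonal blocks are identity matrices, and its blocks at non-adjacent pairs are zero.

Let $B'$ fit $\overline G$. The array with blocks $B'_{v,u}B_{v,u}$ is the $nt\times nt$ identity matrix, and it is a submatrix of $B'\otimes B$. Hence $nt\le k\rank B'$, that is,
\[
k/t\ge n/\minrk_2(\overline G).
\]
So the complement of a graph from $\mathcal G_\delta$ has linear rate, and minrank, at least $n^{1-\delta}$. The graph itself has both at most $n^\delta$. Both distributions are indistinguishable from $G(n,\frac12)$, and~(ii) follows. \qed

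\medskip
Lemma~\ref{lem:prg} also shows what a positive answer to the question of~\cite{BKL} for graphs would entail.

\begin{corollary}\label{cor:random}
Suppose that the completion assumption holds and that $\beta$ can be efficiently approximated on graphs within $n^{1-\epsilon}$. Then $\beta(G(n,\frac12))\le n^{1-\epsilon/2}$ with high probability.
\end{corollary}
\begin{proof}
Taking a median of repeated runs makes the algorithm correct with probability $1-o(1)$. On $\mathcal G_{\epsilon/2}$ its output is then at most $n^{1-\epsilon/2}$ with high probability. The same must hold on $G(n,\frac12)$, and a correct output is an upper bound on $\beta$.
\end{proof}

\section{The linear programming bound on random graphs}\label{sec:lp}

The value $b_2(G)$ of~\cite{BKL} is the minimum of $X(\emptyset)$ over non-negative submodular functions $X$ on the subsets of $V$ that satisfy
\[
\begin{array}{lll}
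X(V)\ge n, & & \text{(initialize)}\\
X(S)\le X(S')\le X(S)+|S'\setminus S| & \text{for } S\subseteq S', & \text{(monotonicity, slope)}\\
X(S\cup\{f(j)\})\le X(S) & \text{for } N(j)\subseteq S. & \text{(decode)}
\end{array}
\]
We construct a feasible solution by perturbing a concave quadratic function of the cardinality. Csirmaz~\cite{Csi} used such a function to show the limits of Shannon inequalities in secret sharing.

\begin{lemma}\label{lem:lp}
Let $s,c\ge1$ be integers. If every set of $s$ messages is contained in $T(j)$ for at most $c$ receivers $j$, then $b_2(G)\le c\binom{s+1}2+c$.
\end{lemma}
\begin{proof}
For $U\subseteq V$ put
\[
h(U)=\min\big(c,\ |\{j:U\subseteq T(j)\}|\big),\qquad
g(U)=c\sum_{i=0}^{|U|-1}\max(s-i,0)+c-h(U).
\]
The function $g$ is non-negative, non-decreasing and at most $c\binom{s+1}2+c$.

To see that $g$ is submodular, consider $g(U+u+v)-g(U+u)-g(U+v)+g(U)$ for distinct $u,v\notin U$. If $|U|<s$, the sum over $i$ contributes $-c$. The term $-h$ contributes at most $c$, because $h(U+u)\le h(U)$ and $0\le h\le c$. If $|U|\ge s$, the sum over $i$ contributes $0$, and on all four sets $h$ equals the untruncated count. That count is a sum of the supermodular functions $\mathbf 1[U\subseteq T(j)]$, so the contribution of $-h$ is non-positive.

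Next,
\begin{equation}\label{eq:gain}
g(U+f(j))\ge g(U)+1\qquad\text{whenever }U\subseteq T(j).
\end{equation}
For $|U|<s$ this holds because the sum over $i$ increases. For $|U|\ge s$ it holds because receiver $j$ stops being counted in $h$.

Now let $Y(S)=|S|+g(V\setminus S)$, which is submodular, and set
\[
X(S)=\min_{Q\supseteq S}Y(Q).
\]
Then $X$ is non-negative and monotone, and $X(V)\ge n$. Taking unions and intersections of minimizers shows that $X$ is submodular. Adding one message to a set raises $Y$ by at most $1$, which gives the slope constraint. If $Q\supseteq N(j)$, then adding $f(j)$ to $Q$ does not raise $Y$, by~\eqref{eq:gain}. This gives the decoding constraint. Finally, $X(\emptyset)\le g(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Take $s=c=\lceil2\log_2n\rceil$. If the hypothesis of Lemma~\ref{lem:lp} fails, the graph has disjoint vertex sets of sizes $s$ and $s+1$ with no edge between them. In $G(n,\frac12)$ this has probability at most $n^{2s+1}2^{-s(s+1)}\le1/n$.
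\end{proof}

In particular, the planted clique conjecture alone implies that $b_2$ cannot be efficiently approximated within $n^{1/2-\epsilon}$.

\section{Open problems}

\begin{compactitem}
\item Is it NP-hard to approximate $\beta$ within a polynomial factor? Both cases of Theorem~\ref{thm:main} have short certificates, so a many-one reduction from SAT to that promise problem would give $\mathrm{NP}=\mathrm{coNP}$. A different kind of gap is needed.
\item Can Assumption~\ref{as:planted} be derived from the planted clique conjecture, or Assumption~\ref{as:decoy} from the hardness of learning parity with noise?
\item Can the exponent $\frac12$ in Theorem~\ref{thm:graphs} be raised to $1$ for $\beta$, or for the Shannon capacity?
\item Does a random graph have $\beta\ge n^{\Omega(1)}$? By Theorem~\ref{thm:lp}, a proof must go beyond the linear program for $b_2$.
\end{compactitem}

\end{document}
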